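\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\def\fS{\mathfrak{S}}
\def\fT{\mathfrak{T}}
\def\fU{\mathfrak{U}}
\def\fP{\mathfrak{P}}
\def\fm{\mathfrak{m}}
\def\sO{\mathscr{O}}
\def\sE{\mathscr{E}}
\def\sC{\mathscr{C}}
\def\sH{\mathscr{H}}
\def\sK{\mathscr{K}}
\def\sL{\mathscr{L}}
\def\sQ{\mathscr{Q}}
\def\rW{\mathrm{W}}
\def\rH{\mathrm{H}}
\def\rR{\mathrm{R}}
\def\rL{\mathrm{L}}
\def\conv{\mathrm{conv}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Conv}{Conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{nothing}[theorem]{}

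\numberwithin{equation}{theorem}

\title{On the coherence of relative convergent cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a perfect field $k$ of characteristic $p>0$. A theorem of Xu says that convergent ($F$-)isocrystals are stable under higher direct images by smooth proper morphisms of $k$-schemes locally of finite type. We give a short proof. A compactness argument reduces the finiteness of relative convergent cohomology to the coherence theorem for proper morphisms of schemes. Local freeness and base change are then checked on Artinian quotients of the base. The proof uses no crystalline cohomology, no Frobenius or proper descent of isocrystals, and no alterations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{nothing}
Fix a perfect field $k$ of characteristic $p>0$, with ring of Witt vectors $\rW$, and put $K=\rW[\frac1p]$. Convergent and overconvergent isocrystals are the local systems of $p$-adic cohomology over $k$. Berthelot conjectured (\cite{Ber86} 4.3) that they are stable under higher direct images by smooth proper morphisms; the different forms of this conjecture are compared in \cite{Laz16}. For Ogus' convergent topos, the conjecture is a theorem of Xu \cite{Xu19}. Our purpose is to give a simpler proof of that theorem.
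\end{nothing}

\begin{nothing}\label{def site}
We first fix the terminology \cite{Ogus84,Ogus90,Shi07I}. A \textit{formal scheme} will always be a flat $p$-adic formal $\rW$-scheme of finite type. If $\fT$ is one, we write $T$ for its special fiber and $T_0$ for $T_{\mathrm{red}}$.

Let $\fS$ be a formal scheme and $X$ an $S_0$-scheme. The site $\Conv(X/\fS)$ consists of the formal schemes $\fT$ over $\fS$ endowed with an $S_0$-morphism $u:T_0\to X$, and carries the Zariski topology. Its topos $(X/\fS)_{\conv}$ is ringed by $\fT\mapsto\Gamma(\fT,\sO_{\fT}[\frac1p])$, and we write $\rH^i(X/\fS,-)$ for its cohomology. A module $\sE$ of this topos restricts to an $\sO_{\fT}[\frac1p]$-module $\sE_{\fT}$ on each object $\fT$. It is a \textit{convergent isocrystal} if each $\sE_{\fT}$ is coherent and $f^*\sE_{\fT}\to\sE_{\fT'}$ is invertible for each morphism $f:\fT'\to\fT$. When $\fS=\Spf(\rW)$, a \textit{convergent $F$-isocrystal} is a convergent isocrystal $\sE$ with an isomorphism $\varphi:F_{X,\conv}^*\sE\xrightarrow{\sim}\sE$. Here $F_X$ is the absolute Frobenius of $X$, viewed over the Frobenius automorphism $\sigma$ of $\rW$.

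The main step is the following finiteness theorem. The base may be singular, and $X$ is not required to extend from $S_0$ to $S$.
\end{nothing}

\begin{theorem}[\ref{pf finiteness}]\label{finiteness}
Let $\fS=\Spf(A)$ be an affine formal scheme, $X$ a smooth proper $S_0$-scheme and $\sE$ a convergent isocrystal on $\Conv(X/\fS)$. Then each $\rH^i(X/\fS,\sE)$ is an $A[\frac1p]$-module of finite type.
\end{theorem}

Xu's theorem follows from it by commutative algebra.

\begin{theorem}[\cite{Xu19} 1.9; see \ref{pf main}]\label{main}
Let $X$ and $Y$ be $k$-schemes locally of finite type, $g:X\to Y$ a smooth proper morphism and $i\ge0$. If $\sE$ is a convergent isocrystal (resp. $F$-isocrystal) on $\Conv(X/\rW)$, then $\rR^ig_{\conv*}(\sE)$ is a convergent isocrystal (resp. $F$-isocrystal) on $\Conv(Y/\rW)$.
\end{theorem}

\begin{nothing}
The only earlier proof of \ref{main} that we know is Xu's, which builds on the work of Ogus \cite{Ogus84} and Morrow \cite{Mor19} on constant coefficients. It starts from Shiho's finiteness, base change and comparison theorems for crystalline cohomology \cite{Shi07I}. For smooth $Y$, it combines them with the Gauss--Manin connection, Frobenius descent and Dwork's trick. It then reaches singular $Y$ through de Jong's alterations and Ogus' proper descent, carried out in an auxiliary topos built from rigid spaces.

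We need none of these steps, and we treat all bases at once. Besides standard facts on sheaves, formal schemes and Witt vectors, we use faithfully flat descent for modules, the coherence theorem for proper morphisms of schemes, and an algebraic form of Banach's open mapping theorem.

There are also several neighboring results. Di Proietto, Tonini and Zhang \cite{DTZ} treat crystals up to isogeny over a smooth base. The overconvergent conjecture, which we do not address, is studied by motivic methods for constant coefficients by Ertl and Vezzani \cite{EV}. Qin \cite{Qin26} has recently proved it using six functors on analytic stacks.
\end{nothing}

\begin{nothing}
Several of our tools come from earlier work. The sheaves $[X]_m$ of \S~\ref{sec level} are D'Addezio's convergent stacks of level $m$ \cite{DA26}, restricted to our site. Their presentation by tubes and the passage to the limit over $m$ can be found in his article, and related truncations occur in \cite{Shi07II} and (\cite{Xu19} 6.11). Proposition \ref{Poincare} is a form of the convergent Poincar\'e lemma \cite{Ogus90,Shi07I,DA26}, proved by Grothendieck's linearization. Proposition \ref{Frobenius}, which serves only for $F$-structures, adapts an idea of Oyama \cite{Oy17} and Xu: a local lifting of Frobenius is a flat covering. Lemma \ref{Artin} is the idea behind Ogus' theorem that convergent isocrystals are locally projective (\cite{Ogus84} \S~2).

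The proof of \ref{finiteness} follows the pattern of Cartan--Serre \cite{CS53} and Kiehl \cite{Ki67}, and it uses ghost components in a way familiar from de Rham--Witt theory \cite{IR83}. What we add is the observation that raising the level gives a compact map, because of coherent finiteness on the Witt schemes of $X$. We also apply Ogus' idea to the whole cohomology complex.
\end{nothing}

\begin{nothing}
The article is organized as follows. Section \ref{sec prelim} collects the standard facts that we use. In section \ref{sec level}, we approximate convergent cohomology by \v{C}ech complexes of level $m$, built from closed polydiscs of radius $p^{-1/p^m}$. Smoothness implies that their cohomology is essentially constant in $m$. In section \ref{sec finite}, we show that properness makes the transition maps compact, and the two facts together give \ref{finiteness}. In section \ref{sec final}, we show that the cohomology complex has zero differential on every infinitesimal neighborhood of a rigid point of the base, and we deduce \ref{main}.
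\end{nothing}

\section{Preliminaries}\label{sec prelim}

\begin{nothing}\label{affine}
For a $\rW$-algebra $B$, we put $B_K=B[\frac1p]$. We identify an object of $\Conv(X/\fS)$ with the sheaf it represents. For a sheaf of sets $G$, we denote by $\rH^i(G,-)$ the cohomology of the topos localized at $G$. When $G=\fT$ is representable, this is the Zariski cohomology of $\fT$.

Every coherent $\sO_{\fT}[\frac1p]$-module is obtained from a coherent $\sO_{\fT}$-module by inverting $p$ (\cite{AGT} III.6.16). So let $\sE$ be a convergent isocrystal and $\fT'=\Spf(B')\to\fT=\Spf(B)$ a morphism of affine objects. Then $\sE(\fT)$ is a $B_K$-module of finite type, and
\begin{equation}\label{eq affine}
\sE(\fT')=\sE(\fT)\otimes_BB',\qquad \rH^i(\fT,\sE)=0\quad(i>0).
\end{equation}
We call $\sE$ \textit{locally projective} if $\sE(\fT)$ is projective for every affine $\fT$.
\end{nothing}

\begin{nothing}\label{direct image}
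A morphism $f:X'\to X$ lying over a morphism $\fS'\to\fS$ induces a morphism of topoi $f_{\conv}$, with $(f_{\conv}^*\sE)(\fT,u)=\sE(\fT,f\circ u)$. Inverse images of convergent isocrystals are convergent isocrystals, and we often denote them by the same letter.

Let $g:X\to Y$ be a morphism of $k$-schemes. For an object $\fT$ of $\Conv(Y/\rW)$, put $X_{\fT}=X\times_YT_0$. By definition, the objects of $\Conv(X/\rW)$ over the sheaf $g_{\conv}^*(\fT)$ form the site $\Conv(X_{\fT}/\fT)$. Hence (\cite{SGA4} V 5.1) the sheaf $\rR^ig_{\conv*}(\sE)$ is associated with the presheaf
\begin{equation}\label{presheaf}
\fT\mapsto\rH^i(X_{\fT}/\fT,\sE).
\end{equation}
\end{nothing}

\begin{nothing}\label{pro}
A projective system of modules $(M_m)$ is \textit{pro-zero} if, for every $m$, the map $M_{m'}\to M_m$ vanishes for some $m'\ge m$. Such systems are stable under subobjects, quotients and extensions, and they are killed by $\varprojlim$ and $\rR^1\varprojlim$. A \textit{pro-isomorphism} is a morphism of systems whose kernel and cokernel are pro-zero.
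\end{nothing}

\begin{nothing}\label{complete}
We use three properties of derived $p$-complete modules over a ring. See (\cite{Stacks} 091N) for the first two and \cite{Bh19} for the third, which is a form of the open mapping theorem.

(i) Every $p$-adically complete module is derived complete. Kernels, images and cokernels of maps between derived complete modules are derived complete.

(ii) A derived complete module $M$ with $M=pM$ is zero.

(iii) A derived complete module $M$ with $M[\frac1p]=0$ is killed by a power of $p$.
\end{nothing}

\section{Convergent cohomology in finite level}\label{sec level}

\begin{nothing}\label{level}
Throughout this section, $\fS=\Spf(A)$ is an affine formal scheme, $X$ is a smooth separated $S_0$-scheme of finite type, and $\sE$ is a convergent isocrystal on $\Conv(X/\fS)$.

For a formal scheme $\fT$, let $T^{(m)}\subset T$ be the closed subscheme cut out by the local sections $y$ of $\sO_T$ with $y^{p^m}=0$. It is functorial in $\fT$, decreases with $m$, and equals $T_0$ for large $m$. \textit{We only consider integers $m$ such that $S^{(m)}=S_0$.} Define a sheaf on $\Conv(X/\fS)$ by
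\[
[X]_m(\fT,u)=\{S_0\text{-morphisms }T^{(m)}\to X\text{ extending }u\}.
\]
Restriction gives maps $[X]_m\to[X]_{m+1}$. For fixed $\fT$ and large $m$, the set $[X]_m(\fT)$ has one element. Thus $\varinjlim[X]_m$ is the final sheaf, and we have the Milnor exact sequence
\begin{equation}\label{Milnor}
0\to\rR^1\varprojlim\rH^{i-1}([X]_m,\sE)\to\rH^i(X/\fS,\sE)\to\varprojlim\rH^i([X]_m,\sE)\to0.
\end{equation}
\end{nothing}

\begin{nothing}\label{chart}
A \textit{chart} of $X$ is an affine formal scheme $\fU$ with an \'etale morphism $(x_1,\dots,x_d):\fU\to\widehat{\mathbb A}^d_{\fS}$ and an open $S_0$-immersion $\fU\times_{\fS}S_0\to X$. The scheme $\fU\times_{\fS}S_0$ is reduced and contains $U^{(m)}$, so both are equal to $U_0$. Hence $\fU$ is an object of $\Conv(X/\fS)$ with compatible morphisms $\fU\to[X]_m$.

Since \'etale morphisms lift along nilpotent thickenings, $X$ is covered by finitely many charts. Since $X$ is separated, the intersection of two of the open subsets $U_0$ again underlies a chart.
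\end{nothing}

\begin{lemma}\label{polydisc}
Let $\fU$ be a chart and $(\fT,u)$ an affine object with a morphism to $[X]_m$, given by $v:T^{(m)}\to X$. Let $\Spf(B)$ be the affine open $u^{-1}(U_0)$ of $\fT$, and choose liftings $b_j\in B$ of the functions $v^*(x_j)$. Then $\fT\times_{[X]_m}\fU$ is represented by the formal spectrum of
\[
B\{t\}_m=B\{t_1,\dots,t_d,s_1,\dots,s_d\}/(t_j^{p^m}-ps_j)_{1\le j\le d},\qquad t_j=x_j-b_j.
\]
This algebra is faithfully flat over $B$.
\end{lemma}

\begin{proof}
The algebra is finite free over $B\{s_1,\dots,s_d\}$, which gives the last assertion. A morphism from $\fT'$ to the fiber product consists of a morphism $\fT'\to\Spf(B)$ and an $\fS$-morphism $\fT'\to\fU$ extending the map $T'^{(m)}\to U_0$ induced by $v$. By \'etaleness, such an extension amounts to functions $x_j$ on $\fT'$ such that $t_j=x_j-b_j$ vanishes on $T'^{(m)}$. This means that $t_j^{p^m}=ps_j$ for a function $s_j$, which is unique because $\fT'$ is flat over $\rW$.
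\end{proof}

Give $B_K$ the $p$-adic norm with unit ball $B$ and put $r_m=p^{-1/p^m}$. Then $B\{t\}_m[\frac1p]$ is the ring of series $\sum_\alpha c_\alpha t^\alpha$ over $B_K$ with $|c_\alpha|r_m^{|\alpha|}\to0$.

\begin{definition}\label{atlas}
An \textit{atlas} of $[X]_m$ is a morphism $\fP\to[X]_m$ from an affine object such that, for every affine object $\fT$ over $[X]_m$, the sheaf $\fT\times_{[X]_m}\fP$ is an affine object faithfully flat over $\fT$. We denote by $\fP^q_m$ the product of $q+1$ copies of $\fP$ over $[X]_m$. These affine objects form a simplicial object $\fP_m^\bullet$, the \textit{nerve} of the atlas.
\end{definition}

By \ref{polydisc}, the disjoint union of finitely many charts covering $X$ is an atlas for every $m$.

\begin{lemma}\label{Cech}
For every atlas $\fP$, restriction to the nerve is an isomorphism $\rR\Gamma([X]_m,\sE)\xrightarrow{\sim}\sE(\fP_m^\bullet)$.
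\end{lemma}

\begin{proof}
Let $\pi_q:\fP_m^q\to[X]_m$ be the projection and $\sL^q_m=\pi_{q*}\pi_q^*\sE$. The pullback of an affine object by $\pi_q$ is affine. So the higher direct images of $\pi_q^*\sE$ vanish by \eqref{eq affine}, and
\begin{equation}\label{acyclic}
\rR\Gamma([X]_m,\sL^q_m)=\sE(\fP_m^q).
\end{equation}
It remains to see that $\sE\to\sL_m^\bullet$ is a resolution. Let $\fT=\Spf(B)$ be an affine object over $[X]_m$. Write $\fT\times_{[X]_m}\fP=\Spf(B')$ and $\sE(\fT)=M[\frac1p]$, with $M$ of finite type over $B$. The value of the augmented complex on $\fT$ is obtained by inverting $p$ in
\[
0\to M\to M\otimes_BB'\to M\otimes_B(B'\widehat\otimes_BB')\to\cdots.
\]
This complex is exact modulo every $p^n$ by faithfully flat descent. It is the limit of these reductions along surjective maps, hence it is exact.
\end{proof}

\begin{prop}\label{Poincare}
\textnormal{(i)} The map from the constant system $\rH^i(X/\fS,\sE)$ to $(\rH^i([X]_m,\sE))_m$ is a pro-isomorphism for every $i$.

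\textnormal{(ii)} We have $\rH^i(X/\fS,\sE)=0$ for large $i$.

\textnormal{(iii)} Let $\fS'=\Spf(A')\to\fS$ be a finite morphism of formal schemes and $X'=X\times_{S_0}S'_0$. If $\sE$ is locally projective, then
\[
\rR\Gamma(X/\fS,\sE)\otimes^{\rL}_{A_K}A'_K\xrightarrow{\sim}\rR\Gamma(X'/\fS',\sE).
\]
\end{prop}

\begin{proof}
By Mayer--Vietoris and induction on the number of charts needed to cover $X$, we may assume that $X=U_0$ for a chart $\fU$. Let $\sL_m=\sL^0_m$ be the sheaf attached above to the atlas $\fU$. For an affine object $\fT=\Spf(B)$ over $[X]_m$, we have
\[
\sL_m(\fT)=\sE(\fT)\otimes_BB\{t\}_m.
\]
The operator $\partial_j=\partial/\partial t_j$ is the only continuous $B$-derivation of $B\{t\}_m[\frac1p]$ with $\partial_j(x_l)=\delta_{jl}$. So it does not depend on the liftings $b_l$, and it is functorial in $\fT$. We obtain a complex of sheaves on $[X]_m$
\[
\sK_m=\Bigl(\sL_m\otimes_{\mathbb Z}\textstyle\bigwedge^\bullet\bigl(\bigoplus_j\mathbb Z\,dt_j\bigr),\ \sum_j(1\otimes\partial_j)\,dt_j\Bigr),
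\]
which contains $\sE$ as the subcomplex of constants. Put $\sQ_m=\sK_m/\sE$.

Restriction to the smaller polydisc defines a map $\sK_{m+1}|_{[X]_m}\to\sK_m$. We claim that the induced map $\sQ_{m+1}(\fT)\to\sQ_m(\fT)$ is null-homotopic. Give $t_j$ and $dt_j$ weight $1$, and let $\iota$ be the contraction with $\sum t_j\partial_j$. On forms of weight $N$, we have $d\iota+\iota d=N$. So the operator equal to $\iota/N$ in each weight $N>0$ is the required homotopy. It is $B_K$-linear, and it converges because $|1/N|\,(r_m/r_{m+1})^N\to0$.

Thus the transition maps vanish on the cohomology sheaves of the $\sQ_m$. By the hypercohomology spectral sequence, each system $(\rH^i([X]_m,\sQ_m))_m$ is pro-zero.

By \eqref{acyclic}, $\rR\Gamma([X]_m,\sK_m)$ is represented by the complex $D=\Gamma([X]_m,\sK_m)$, whose term of degree $a$ is $\sE(\fU)^{\oplus\binom da}$. The transition maps are the identity on these terms, so $D$ does not depend on $m$. Hence $(\rH^i([X]_m,\sE))_m\to\rH^i(D)$ is a pro-isomorphism. By \eqref{Milnor}, the composite
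\begin{equation}\label{dR}
\rR\Gamma(X/\fS,\sE)\to\rR\Gamma([X]_m,\sE)\to D
\end{equation}
is an isomorphism. This proves (i) and (ii).

For (iii), take $m$ with $S'^{(m)}=S'_0$. The inverse images of $[X]_m$ and $\sK_m$ on $\Conv(X'/\fS')$ are the corresponding objects for $X'$ and its chart $\fU'=\fU\times_{\fS}\fS'$. So \eqref{dR} identifies the pullback on cohomology with the map of complexes $D\to D'$ given termwise by $\sE(\fU)\to\sE(\fU')$. As $A'$ is finite over $A$, we have $\sO(\fU')=\sO(\fU)\otimes_AA'$, hence $D'=D\otimes_{A_K}A'_K$. Finally, $D$ is a bounded complex of flat $A_K$-modules, because $\sE$ is locally projective and $\sO(\fU)$ is flat over $A$.
\end{proof}

The next proposition will only be used for $F$-isocrystals.

\begin{prop}\label{Frobenius}
Let $F:X\to X'=X\times_{S_0,F_{S_0}}S_0$ be the relative Frobenius and $\sE'$ a convergent isocrystal on $\Conv(X'/\fS)$. Then the pullback $\rH^i(X'/\fS,\sE')\to\rH^i(X/\fS,F_{\conv}^*\sE')$ is bijective for every $i$.
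\end{prop}

\begin{proof}
By Mayer--Vietoris, we may assume that $X$ is affine and \'etale over $\mathbb A^d_{S_0}$. Lift the induced \'etale map $X'\to\mathbb A^d_{S_0}$ to a chart $\fU'$ of $X'$. Let $\fU$ be the pullback of $\fU'$ by the endomorphism $x_j\mapsto x_j^p$ of $\widehat{\mathbb A}^d_{\fS}$. The relative Frobenius square of an \'etale morphism is Cartesian, so $\fU$ is a chart of $X$ and $\fU\to\fU'$ is a finite free lifting of $F$. Hence $\fU$ is an atlas of $[X']_m$ as well as of $[X]_{m+1}$.

These two atlases have the same nerve. Indeed, let $f_1,f_2:\fT\to\fU$ be $\fS$-morphisms. The algebra $\sO(X')$ is generated over $\sO(S_0)$ by the elements $y\otimes1$, and $F^*(y\otimes1)=y^p$. So $f_1$ and $f_2$ induce the same map $T^{(m)}\to X'$ if and only if $(f_1^*y-f_2^*y)^p$ vanishes on $T^{(m)}$ for all $y\in\sO(\fU)$. This holds if and only if they induce the same map $T^{(m+1)}\to X$.

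By \ref{Cech} and \ref{Poincare}(i), restriction to these common nerves identifies both groups with $\varprojlim_m\rH^i(\sE'(\fU^\bullet_{m+1}))$, compatibly with the pullback.
\end{proof}

\section{Finiteness of convergent cohomology}\label{sec finite}

\begin{nothing}\label{lattices}
We keep the notation of \S~\ref{sec level} and assume that $X$ is proper over $S_0$. Let $\fP$ be the disjoint union of finitely many charts covering $X$.

A \textit{lattice} in $\sE(\fP_m^q)$ is an $\sO(\fP^q_m)$-submodule of finite type which spans it over $K$. We choose lattices $L_m^q$ that are preserved by the coface maps and by the transition maps in $m$. To do so, we proceed by induction on $m$, and for fixed $m$ by induction on $q$. Take any lattice. If $L^q_{m-1}$ is defined, scale the lattice so that it maps into $L^q_{m-1}$. Then add the submodules generated by the images of $L_m^{q-1}$ under the coface maps; these map into $L^q_{m-1}$ too.

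We obtain a projective system of complexes $L_m$ of $p$-adically complete, $p$-torsion free $A$-modules. By \ref{Cech}, we have $\rH^i(L_m)[\frac1p]=\rH^i([X]_m,\sE)$.
\end{nothing}

\begin{nothing}\label{Witt}
We now realize $L_m/p^n$ on a proper scheme. For $n\ge1$, consider the Witt vectors of length $2n+1$:
\[
Z_n=(|X|,\rW_{2n+1}(\sO_X)),\qquad\Lambda_n=\rW_{2n+1}(\sO(S_0)).
\]
As $k$ is perfect, $Z_n$ and $\Spec(\Lambda_n)$ are schemes of finite type over $\rW$, and they are nilpotent thickenings of $X$ and $S_0$ (\cite{LZ04} Appendix). Therefore $\Lambda_n$ is noetherian and $Z_n$ is proper over $\Lambda_n$.

Let $m\le n$, and let $\fT=\Spf(B)$ be an affine object over $[X]_m$. The ghost component
\[
\rW_{2n+1}(B)\to B/p^n,\qquad(y_0,\dots,y_{2n})\mapsto\textstyle\sum_jp^jy_j^{p^{2n-j}}
\]
is a ring homomorphism. It factors through $\rW_{2n+1}(\sO(T^{(m)}))$: if $y^{p^m}\in pB$ and $j<n$, then $y^{p^{2n-j}}=(y^{p^n})^{p^{n-j}}\in p^{n-j}B$. Composing with the map induced by $T^{(m)}\to X$, we get a morphism
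\[
\theta:\Spec(B/p^n)\to Z_n.
\]
Its restriction to $T_0$ is $F_X^{2n}\circ u$. It has the following properties.

(a) It is functorial in $\fT$, and it does not change when $m$ is increased within the range $m\le n$.

(b) Its underlying continuous map is $u$. It is affine, since $Z_n$ is separated.

(c) It lies over the homomorphism $\Lambda_n\to A/p^n$ defined in the same way.

(d) If $\fT=\fU$ is a chart, then $\sO(\fU)/p^n$ is finite over $\Gamma(U_0,\sO_{Z_n})$. Indeed, it is a successive extension of finitely many $\sO(U_0)$-modules of finite type, and the Frobenius of $U_0$ is finite.

Take $\fT=\fP^q_m$, and let $\sC^q_{m,n}$ be the direct image by $\theta$ of the sheaf associated with $L^q_m/p^n$. By (a), the $\sC_{m,n}$ are complexes of quasi-coherent $\sO_{Z_n}$-modules, with linear differentials and linear transition maps in $m$. By (b), their terms have no higher cohomology. Hence there is a spectral sequence of $\Lambda_n$-modules, functorial in $m$:
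\begin{equation}\label{ss}
\mathrm E_2^{a,b}=\rH^a(Z_n,\sH^b(\sC_{m,n}))\Rightarrow\rH^{a+b}(L_m/p^n).
\end{equation}
\end{nothing}

\begin{definition}\label{def compact}
Suppose given, for each $n$, a projective system $(M_{m,n})_{m\le n}$ of modules over a noetherian ring, or of quasi-coherent modules on a noetherian scheme. The ring or scheme may depend on $n$. We call this family \textit{compact} if, for every $m$, there are $m'\ge m$ and $c\ge0$ such that the image of $p^cM_{m',n}$ in $M_{m,n}$ is of finite type for all $n\ge m'$.
\end{definition}

The condition persists when $m'$ and $c$ are increased. Compact families are clearly stable under subobjects and quotients. They are also stable under extensions $0\to M'\to M\to M''\to0$. Given $m$, choose $(m',c')$ for $M'$ and $m$, and then $(m'',c'')$ for $M''$ and $m'$. Locally, the image of $p^{c''}M_{m'',n}$ in $M_{m',n}$ lies in the sum of $M'_{m',n}$ and a submodule of finite type. So $(m'',c'+c'')$ works for $M$ and $m$.

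\begin{prop}\label{compact}
For every $i$, the family of $\Lambda_n$-modules $\rH^i(L_m/p^n)$ is compact.
\end{prop}

\begin{proof}
The cohomology groups of a coherent module on the proper $\Lambda_n$-scheme $Z_n$ are of finite type (\cite{EGAIII} 3.2.1). So the functors $\rH^a(Z_n,-)$ preserve compactness. By \eqref{ss}, it is enough to show that each family $\sH^b(\sC_{m,n})$ is compact. We may check this on sections over $U_0$, where $\fU$ is one of the charts that make up $\fP$.

Let $L_{m,U}$ be the complex obtained by restricting the lattices $L^q_m$ to the inverse images of $U_0$ in the $\fP^q_m$. Then $\Gamma(U_0,\sH^b(\sC_{m,n}))=\rH^b(L_{m,U}/p^n)$. These inverse images form the nerve of an atlas of $[U_0]_m$. They contain the terms $\fU^q_m$ of the nerve of the atlas $\fU$ as open and closed parts. Projection onto these parts gives a termwise split exact sequence of complexes of complete, $p$-torsion free modules
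\[
0\to L''_m\to L_{m,U}\to L'_m\to0.
\]
Its reduction modulo $p^n$ is linear over $\Gamma(U_0,\sO_{Z_n})$. It suffices to prove that the families $\rH^b(L''_m/p^n)$ and $\rH^b(L'_m/p^n)$ are compact.

By \ref{Cech}, both $L_{m,U}[\frac1p]$ and $L'_m[\frac1p]$ compute $\rR\Gamma([U_0]_m,\sE)$, so $L''_m[\frac1p]$ is acyclic. By \ref{complete}(i) and (iii), $\rH^b(L''_m)$ and $\rH^{b+1}(L''_m)$ are killed by some $p^c$. Then $p^{2c}$ kills $\rH^b(L''_m/p^n)$ for every $n$. So the first family is compact.

For the second, put $R=\sO(\fU)$. By \ref{polydisc}, we have $\sO(\fU^q_m)=R\{t\}_m$, in $qd$ variables. The image of $R\{t\}_{m+1}$ in $R\{t\}_m/p^n$ is generated as an $R$-algebra by the elements
\[
t_j\qquad\text{and}\qquad t_j^{p^{m+1}}/p=p^{p-1}s_j^p.
\]
They are nilpotent, so this image is a finite $R$-module. Hence the image of $L'^q_{m+1}$ in $L'^q_m/p^n$ is finite over $R/p^n$, and therefore over $\Gamma(U_0,\sO_{Z_n})$ by \ref{Witt}(a) and (d). Thus each family $L'^q_m/p^n$ is compact, and so is the subquotient $\rH^b(L'_m/p^n)$.
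\end{proof}

\begin{nothing}\label{pf finiteness}
\textit{Proof of \ref{finiteness}.}
Put $H=\rH^i(X/\fS,\sE)$ and $M_m=\rH^i(L_m)$. By \ref{Poincare}(i), we can choose $m$ such that $H$ injects into $M_m[\frac1p]$, and then $m'\ge m$ such that the image of $M_{m'}[\frac1p]$ in $M_m[\frac1p]$ is $H$.

The module $M_{m'}/p^n$ embeds in $\rH^i(L_{m'}/p^n)$. So, by \ref{compact} and \ref{Witt}(c), there are $m''\ge m'$ and $c\ge0$ such that the image of $p^cM_{m''}$ in $M_{m'}/p^n$ is of finite type over $A$ for all $n\ge m''$.

Let $N''\subset N'$ be the images of $p^cM_{m''}$ and $M_{m'}$ in $M_m$. They are derived complete, and $N''[\frac1p]=N'[\frac1p]=H$. By \ref{complete}(iii), we have $p^eN'\subset N''$ for some $e$. Take $n>\max(e,m'')$. The image of $N''$ in $N'/p^nN'$ is of finite type, and $p^nN'\subset pN''$. Hence $N''/pN''$ is of finite type over $A$. Choose a map $A^r\to N''$ that is surjective modulo $p$. Its cokernel vanishes by \ref{complete}(i) and (ii). Therefore $H=N''[\frac1p]$ is of finite type over $A_K$. \qed
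\end{nothing}

\section{Base change and higher direct images}\label{sec final}

\begin{lemma}\label{Artin}
Let $Y$ be a $k$-scheme, $\Spf(B)$ an affine object of $\Conv(Y/\rW)$, $\fm$ a maximal ideal of $B_K$ and $n\ge1$. The image $B_n$ of $B$ in $B_K/\fm^n$ is finite and flat over $\rW$. Moreover, there are a finite extension $k'$ of $k$ and finite morphisms in $\Conv(Y/\rW)$
\[
\Spf(B)\leftarrow\Spf(B_n)\to\Spf(\rW(k')).
\]
\end{lemma}

\begin{proof}
The residue fields of an affinoid algebra at its maximal ideals are finite over $K$ (\cite{BGR} 6.1.2/3), so $B_K/\fm^n$ is finite over $K$. Thus $B_n$ is a complete torsion free $\rW$-module of finite rank, and hence is finite free. It has no nontrivial idempotent, so it is local. Let $k'$ be its residue field. By Hensel's lemma, there is a $\rW$-homomorphism $\rW(k')\to B_n$ inducing the identity of $k'$. Both rings have $\Spec(k')$ as reduced special fiber, and we map it to $Y$ through the reduced special fiber of $\Spf(B)$.
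\end{proof}

\begin{coro}[Ogus]\label{projective}
Every convergent isocrystal $\sE$ on $\Conv(Y/\rW)$ is locally projective.
\end{coro}

\begin{proof}
With the notation of \ref{Artin}, put $M=\sE(\Spf(B))$. By \eqref{eq affine}, $M/\fm^nM$ is obtained by extension of scalars from the field $\rW(k')_K$. So it is free over $B_K/\fm^n$ for every $n$, and $M_{\fm}$ is free by the local criterion of flatness.
\end{proof}

\begin{theorem}\label{base change}
Let $g:X\to Y$ be a smooth proper morphism of $k$-schemes and $\sE$ a convergent isocrystal on $\Conv(X/\rW)$. For every affine object $\fT=\Spf(B)$ of $\Conv(Y/\rW)$, the $B_K$-module $\rH^i(X_{\fT}/\fT,\sE)$ is projective of finite type. For every morphism $\fT'=\Spf(B')\to\fT$, we have
\begin{equation}\label{eq base change}
\rH^i(X_{\fT}/\fT,\sE)\otimes_BB'\xrightarrow{\sim}\rH^i(X_{\fT'}/\fT',\sE).
\end{equation}
\end{theorem}

\begin{proof}
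Write $C(B)=\rR\Gamma(X_{\fT}/\fT,\sE)$. By \ref{finiteness} and \ref{Poincare}(ii), its cohomology is bounded and of finite type. By \ref{projective} and \ref{Poincare}(iii), it commutes with derived base change along finite morphisms.

Let $\fm$ be a maximal ideal of $B_K$. Represent $C(B)_{\fm}$ by a minimal complex $P$, that is, a bounded above complex of finite free $(B_K)_{\fm}$-modules whose differential vanishes modulo $\fm$. Base change along the two morphisms of \ref{Artin} gives isomorphisms in the derived category of $B_K/\fm^n$:
\[
P/\fm^nP\simeq C(B_n)\simeq C(\rW(k'))\otimes_{\rW(k')_K}B_K/\fm^n.
\]
As $\rW(k')_K$ is a field, the last term is represented by a bounded complex of finite free modules with zero differential. The composite is then represented by a homotopy equivalence between two minimal complexes. Such a map is bijective in each degree modulo $\fm$, hence is an isomorphism of complexes. So the differential of $P$ vanishes modulo $\fm^n$ for every $n$, and it is zero by Krull's intersection theorem.

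It follows that all the modules $\rH^i(C(B))$ are projective. Consequently \eqref{eq base change} is bijective when $B'$ is finite over $B$. In general, let $\fm'$ be a maximal ideal of $B'_K$ and $B'_1$ the image of $B'$ in $B'_K/\fm'$. This ring is finite over $\rW$, hence over both $B$ and $B'$. So modulo $\fm'$, both sides of \eqref{eq base change} map isomorphically onto $\rH^i(C(B'_1))$. A map of projective modules of finite type that is bijective modulo every maximal ideal is bijective.
\end{proof}

\begin{nothing}\label{pf main}
\textit{Proof of \ref{main}.}
Let $\fT$ be an affine object of $\Conv(Y/\rW)$. By \ref{base change}, the presheaf \eqref{presheaf} agrees on the affine opens of $\fT$ with the coherent $\sO_{\fT}[\frac1p]$-module associated with $\rH^i(X_{\fT}/\fT,\sE)$. This module is therefore $(\rR^ig_{\conv*}\sE)_{\fT}$. The transition morphisms are invertible by \eqref{eq base change}. Both properties are local, so $\rR^ig_{\conv*}(\sE)$ is a convergent isocrystal.

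Now let $\varphi$ be a Frobenius structure on $\sE$. It induces the morphism
\[
F_{Y,\conv}^*\rR^ig_{\conv*}(\sE)\xrightarrow{\ \beta\ }\rR^ig_{\conv*}(F_{X,\conv}^*\sE)\xrightarrow{\rR^ig_{\conv*}(\varphi)}\rR^ig_{\conv*}(\sE),
\]
where $\beta$ is the base change map for $g\circ F_X=F_Y\circ g$. We must show that $\beta$ is bijective on every affine object $(\fT,u)$.

The source of $\beta$ on $(\fT,u)$ is the value of $\rR^ig_{\conv*}(\sE)$ on $(\fT,F_Y\circ u)$, with the $\rW$-structure of $\fT$ twisted by $\sigma$. Since $F_Y\circ u=u\circ F_{T_0}$, the pullback of $X$ by $F_Y\circ u$ is the Frobenius twist $X'_{\fT}$ of $X_{\fT}$ over $T_0$. The map $X_{\fT}\to X'_{\fT}$ induced by $F_X$ is the relative Frobenius $F$. So if $\sE'$ denotes the inverse image of $\sE$ on $\Conv(X'_{\fT}/\fT)$, the value of $\beta$ on $\fT$ is the pullback
\[
\rH^i(X'_{\fT}/\fT,\sE')\to\rH^i(X_{\fT}/\fT,F_{\conv}^*\sE').
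\]
It is bijective by \ref{Frobenius}. \qed
\end{nothing}

\begin{rem}
Xu also uses the fppf topology on the convergent site, and the admissible and fppf topologies on its localization along admissible blow-ups (\cite{Xu19} \S\S~4, 8). In each of them, coherent modules are sheaves without higher cohomology on affine objects, by Tate's acyclicity theorem and faithfully flat descent \cite{BG98}. By the Leray spectral sequence, the groups \eqref{presheaf} are therefore the same in all these topologies. By \ref{base change}, they form a coherent crystal on affine objects before any sheafification. So \ref{main} holds in those topoi as well.
\end{rem}

\end{document}
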